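\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
  \newtheorem{example}[theorem]{Example}
  \newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\Res}{Res}

\title[On a secant Dirichlet series at square roots]%
{On the values of a secant Dirichlet series at square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  We give a short proof of the theorem, due to Berndt and Straub and to
  Charollois and Greenberg, that $\sum_{n = 1}^{\infty} \sec (\pi n \sqrt{r})
  / n^{2 m}$ is a rational multiple of $\pi^{2 m}$ for every rational $r > 0$
  for which its terms are defined. From a solution of Pell's equation we build
  one elementary function whose residues away from the origin are multiples of
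  the numbers $\sec (\pi n \sqrt{r})$. A single application of the residue
  theorem then evaluates the series. Neither a functional equation nor any
  property of the modular group is used.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the secant Dirichlet series
\begin{equation}
  \psi_s (\tau) = \sum_{n = 1}^{\infty} \frac{\sec (\pi n \tau)}{n^s}
  \label{eq:def}
\end{equation}
of Lal\'{\i}n, Rodrigue and Rogers \cite{lrr}. They conjectured that $\psi_{2
m} (\sqrt{r}) \in \pi^{2 m} \mathbb{Q}$ for all positive integers $m$ and $r$.
The conjecture, together with its extension to rational $r$, was established
independently by Berndt and Straub \cite[Theorem 3.4]{bs} and by Charollois
and Greenberg \cite{cg}. Straub \cite{straub} later extended it to other
trigonometric Dirichlet series.

We know of two proofs, and both pass through a modular transformation law. The
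first was proposed in \cite{lrr} and completed in \cite[Section 3]{bs} and
\cite[Section 2]{cg}. It begins with a functional equation relating $\psi_{2
m} (\tau)$ to $\psi_{2 m} (\tau / (2 \tau + 1))$, which is found by residues
or by partial fractions and has to be justified at real arguments. Pell's
equation then provides a matrix in $\Gamma (2)$ that fixes $\sqrt{r}$. By the
theorem on the generators of $\Gamma (2)$, this matrix is, up to sign, a word
in two basic matrices, and the functional equation is iterated along that
word. The second proof \cite[Section 3]{cg} yields an explicit formula. It
rests on the transformation theory of generalized $\eta$-functions developed
by Berndt \cite{berndt73} and Arakawa \cite{arakawa}.

In Section \ref{sec:res}, we show that the residue calculation with which the
first proof begins can do all of the work, provided that the solution of
Pell's equation is built into the integrand. Both families of poles then
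contribute the same series $\psi_{2 m} (\sqrt{r})$, and so the calculation
returns the value of this series. The rationality theorem is read off in
Section \ref{sec:sqrt}. There we also treat rational $\sqrt{r}$, a case which
is part of the statement in \cite{bs} but in which Pell's equation has only
trivial solutions. Our use of residues follows \cite{berndt76} and
\cite[Section 2]{bs}, while the appeal to Pell's equation and the concluding
conjugation argument are taken from \cite{lrr} and \cite{bs}. The integrand
has antecedents as well, and these are described in Section \ref{sec:history}.

For algebraic irrational $\tau$, the absolute convergence of $\psi_2 (\tau)$
is proved in \cite[Theorem 1]{lrr} by an argument of Luca, which uses the
theorems of Thue--Siegel--Roth and Worley. At square roots a standard spacing
argument is enough, and we include it as Lemma \ref{lem:conv}. As a result, we
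quote only the residue theorem and Lagrange's theorem that, for every positive
nonsquare integer $\Delta$, the equation $X^2 - \Delta Y^2 = 1$ has an integer
solution with $Y > 0$; see, for instance, \cite{lenstra}.

\section{An evaluation of the secant Dirichlet series via
residues}\label{sec:res}

Throughout this section, $r = a / b$, where $a$ and $b$ are positive integers
and $a b$ is not a square, and $\tau$ is either one of the two square roots of
$r$. We first dispose of convergence.

\begin{lemma}
  \label{lem:conv}The series $\psi_s (\tau)$ converges absolutely for $s
  \geqslant 2$.
\end{lemma}

\begin{proof}
  Put $\theta = 2 \sqrt{r}$, and let $\| x \|$ be the distance from $x$ to the
  nearest integer. If $n \geqslant 1$ and $k$ is the integer nearest to $n
  \theta$, then
  \[ 1 \leqslant | 4 a n^2 - b k^2 | = b (n \theta + k) \| n \theta \|, \]
  and so $\| n \theta \| \geqslant c / n$ for a constant $c > 0$. For $j
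  \geqslant 1$, let $S_j$ be the set of $n \geqslant 1$ with $2^{- j - 1} < \|
  n \theta \| \leqslant 2^{- j}$. A positive difference $h$ of two elements of
  $S_j \cup \{ 0 \}$ satisfies $c / h \leqslant \| h \theta \| \leqslant 2^{1
  - j}$. Hence the $\ell$th smallest element of $S_j$ is at least $2^{j - 1} c
  \ell$. Since $| \cos (\pi n \tau) | \geqslant \frac{1}{2} | \sin (\pi n
  \theta) | \geqslant \| n \theta \|$, we obtain
  \[ \sum_{n \geqslant 1} \frac{| \sec (\pi n \tau) |}{n^2} \leqslant \sum_{j
     \geqslant 1} \sum_{\ell \geqslant 1} \frac{2^{j + 1}}{(2^{j - 1} c
     \ell)^2} < \infty . \qedhere \]
\end{proof}

Let $\chi (v) = 0, 1, 0, - 1$ according as $v \equiv 0, 1, 2, 3 \pmod{4}$. The
secant will enter through the identity
\begin{equation}
  2 \cos (x) \sum_{v = 0}^{N - 1} \chi (v) e^{i v x} = 1 - (- 1)^{N / 2} e^{i
  N x}, \label{eq:tel}
\end{equation}
valid for even $N > 0$, in which the left-hand side telescopes on writing $2
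\cos (x) = e^{- i x} + e^{i x}$.

Choose integers $X$ and $Y > 0$ with $X^2 - 4 a b Y^2 = 1$. Then $X$ is odd,
and we fix its sign so that $X \equiv 1 \pmod{4}$. Set
\[ N = 4 b Y, \qquad \varepsilon = X + \frac{N \tau}{2} . \]
Pell's equation shows that $1 / \varepsilon = X - N \tau / 2$ and $X^2 \equiv
1 \pmod{N}$. Let $P$ be the set of pairs of integers $0 \leqslant u, v < N$
that satisfy the two equivalent congruences
\[ u + X v \equiv 0, \qquad X u + v \equiv 0 \pmod{N} . \]
As $(u, v)$ runs through $P$, each of $u$ and $v$ takes every value from $0$
to $N - 1$ exactly once. Moreover, for $(u, v) \in P$,
\begin{equation}
  \frac{u + v \varepsilon}{N} \in \frac{v \tau}{2} + \mathbb{Z}, \qquad
  \frac{u + v \varepsilon}{N \varepsilon} \in - \frac{u \tau}{2} + \mathbb{Z},
  \qquad \chi (v) = - \chi (u) . \label{eq:key}
\end{equation}
The first two relations restate the two congruences, and the third follows by
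reducing either congruence modulo $4$. We write $[z^k] F (z)$ for the
coefficient of $z^k$ in the Laurent expansion of $F$ at the origin.

\begin{theorem}
  \label{thm:eval}With the notation above, let
  \begin{equation}
    F (z) = \frac{1}{(1 - e^z) (1 - e^{\varepsilon z})} \sum_{(u, v) \in P}
    \chi (v) e^{(u + v \varepsilon) z / N} . \label{eq:F}
  \end{equation}
  Then, for every positive integer $m$,
  \begin{equation}
    (1 - \varepsilon^{2 m - 1}) \psi_{2 m} (\tau) = (2 \pi i)^{2 m}  [z^{2 m -
    1}] F (z) . \label{eq:eval}
  \end{equation}
\end{theorem}

\begin{proof}
  Apart from the origin, the denominator in \eqref{eq:F} vanishes only at $2
  \pi i n$ and $2 \pi i n / \varepsilon$, for integers $n \neq 0$. These zeros
  are simple because $\varepsilon$ is irrational. Put $x = \pi n \tau$. At $z
  = 2 \pi i n$, by \eqref{eq:key} and \eqref{eq:tel}, the sum in \eqref{eq:F}
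  equals
  \[ \sum_{v = 0}^{N - 1} \chi (v) e^{i v x} = \frac{1 - e^{i N x}}{2 \cos
     (x)} = \frac{1 - e^{\varepsilon z}}{2 \cos (x)}, \]
  while at $z = 2 \pi i n / \varepsilon$ it equals
  \[ - \sum_{u = 0}^{N - 1} \chi (u) e^{- i u x} = - \frac{1 - e^{- i N x}}{2
     \cos (x)} = - \frac{1 - e^z}{2 \cos (x)} . \]
  In each case the nonvanishing factor of the denominator cancels, and we are
  left with
  \begin{equation}
    \Res_{z = 2 \pi i n} F (z) = - \frac{\sec (\pi n \tau)}{2}, \qquad \Res_{z
    = 2 \pi i n / \varepsilon} F (z) = \frac{\sec (\pi n \tau)}{2 \varepsilon}
    . \label{eq:res}
  \end{equation}

  The absolute values of these points form two arithmetic progressions. Hence
  there are arbitrarily large circles $| z | = R$ that keep a fixed positive
  distance from all of them. For $0 \leqslant t \leqslant 1$, the function
  $f_t (w) = e^{t w} / (1 - e^w)$ satisfies $| f_t (w) | \leqslant 1 + | 1 -
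  e^w |^{- 1}$, and so it is bounded as long as $w$ keeps a fixed positive
  distance from $2 \pi i \mathbb{Z}$. Therefore $F (z) = \sum_P \chi (v) f_{u
  / N} (z) f_{v / N} (\varepsilon z)$ is uniformly bounded on our circles, and
  the integral of $F (z) / z^{2 m}$ around them is $O (R^{1 - 2 m})$. We let
  $R \rightarrow \infty$ and combine the terms for $n$ and $- n$. By the
  residue theorem, \eqref{eq:res} and Lemma \ref{lem:conv},
  \[ 0 = [z^{2 m - 1}] F (z) - \frac{\psi_{2 m} (\tau)}{(2 \pi i)^{2 m}} +
     \varepsilon^{2 m - 1}  \frac{\psi_{2 m} (\tau)}{(2 \pi i)^{2 m}}, \]
  which is \eqref{eq:eval}.
\end{proof}

\begin{example}
  \label{eg:two}For $r = 2$ we may take $X = - 3$ and $Y = 1$, so that $N = 4$
  and $\varepsilon + 1 / \varepsilon = - 6$. Only the pairs $(3, 1)$ and $(1,
  3)$ contribute to \eqref{eq:F}, and
  \begin{equation}
    F (z) = \frac{\sinh ((1 - \varepsilon) z / 4)}{2 \sinh (z / 2) \sinh
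    (\varepsilon z / 2)} . \label{eq:F4}
  \end{equation}
  Thus
  \[ [z] F (z) = \frac{1 - \varepsilon}{2 \varepsilon} \left( \frac{(1 -
     \varepsilon)^2}{96} - \frac{1 + \varepsilon^2}{24} \right) = \frac{1 -
     \varepsilon}{12}, \]
  and \eqref{eq:eval} returns the value $\psi_2 (\sqrt{2}) = - \pi^2 / 3$
  found in \cite{lrr}.
\end{example}

\section{The secant Dirichlet series at square roots}\label{sec:sqrt}

We can now prove the rationality theorem in the full form of \cite[Theorem
3.4]{bs}. The excluded values of $r$ are exactly those for which some term of
the series is undefined.

\begin{theorem}
  \label{thm:main}For all integers $m \geqslant 1$ and all rational $r > 0$,
  we have
  \[ \psi_{2 m} (\sqrt{r}) \in \pi^{2 m} \mathbb{Q}, \]
  provided that $\sqrt{r}$ is irrational or is a fraction with odd
  denominator.
\end{theorem}

\begin{proof}
  Suppose first that $\sqrt{r}$ is irrational. By \eqref{eq:F}, $\varepsilon
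  z^2 F (z)$ is a power series in $z$ and $\varepsilon z$ with rational
  coefficients, which depend only on $X$ and $N$. Also, $\varepsilon^{2 m - 1}
  \neq 1$, since $\varepsilon$ is real and irrational. Theorem \ref{thm:eval}
  therefore expresses $\psi_{2 m} (\sqrt{r}) / \pi^{2 m}$ and $\psi_{2 m} (-
  \sqrt{r}) / \pi^{2 m}$ as conjugate elements of $\mathbb{Q} (\sqrt{r})$.
  They are equal because the secant is even, and hence they are rational.

  Now suppose that $\tau = \sqrt{r} = p / q$ with $q > 0$ odd. For $N = 2 q$
  and $x = \pi n \tau$, the right-hand side of \eqref{eq:tel} is $2$. Writing
  $t_v$ for the fractional part of $v \tau / 2$, we thus have
  \[ \sec (\pi n \tau) = \sum_{v = 0}^{2 q - 1} \chi (v) e^{2 \pi i n t_v} = -
     \Res_{z = 2 \pi i n} G (z), \qquad G (z) = \sum_{v = 0}^{2 q - 1} \chi
     (v) \frac{e^{t_v z}}{1 - e^z} . \]
  In particular, the secants are bounded and $\psi_{2 m} (\tau)$ converges
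  absolutely. Being a combination of the functions $f_t$, the function $G$ is
  uniformly bounded on the circles $| z | = \pi, 3 \pi, 5 \pi, \ldots$.
  Integrating $G (z) / z^{2 m}$ around them gives
  \[ 2 \psi_{2 m} (\tau) = (2 \pi i)^{2 m}  [z^{2 m - 1}] G (z), \]
  and the Laurent coefficients of $G$ are rational.
\end{proof}

\begin{remark}
  The same argument gives the result of \cite{cg} that $\psi_{2 m} (\tau) \in
  \pi^{2 m} \mathbb{Q} (\tau)$ for every real quadratic irrational $\tau$. Let
  $A \tau^2 + B \tau + C = 0$ with integers $A > 0$, $B$ and $C$. Solve $X^2 -
  (B^2 - 4 A C) Y^2 = 1$ with $Y > 0$, and put
  \[ N = 4 A Y, \qquad X_{\pm} = X \pm B Y, \qquad \varepsilon = X_+ + N \tau
     / 2. \]
  Then $1 / \varepsilon = X_- - N \tau / 2$ and $X_+ X_- = 1 - C Y N$. In
  particular, $X_+ \equiv X_- \equiv 1 \pmod{4}$ for a suitable sign of $X$.
  Define $P$ by the equivalent congruences $u + X_+ v \equiv 0$ and $X_- u + v
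  \equiv 0$ modulo $N$. Then \eqref{eq:key} holds, and the proof of Theorem
  \ref{thm:eval} is unchanged. In Lemma \ref{lem:conv}, one takes $\theta = 2
  \tau$ and obtains $\| n \theta \| \geqslant c / n$ from $| A k^2 + 2 B k n +
  4 C n^2 | \geqslant 1$.
\end{remark}

\section{Relation to earlier formulas}\label{sec:history}

When $N = 4$, the function $F$ takes the form \eqref{eq:F4}. After a rescaling
of the variable, this is a constant multiple of the quotient of sines from
which Berndt and Straub derive their functional equation \cite[Theorem
2.1]{bs}. The passage from $N = 4$ to general $N$ is what replaces the
factorization in $\Gamma (2)$. It is similar in spirit to Rademacher's
extension \cite{rademacher}, to arbitrary modular substitutions, of Siegel's
residue proof \cite{siegel} of the inversion formula for the $\eta$-function.

Quotients of the type \eqref{eq:F} are classical. They occur in the loop
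integrals of Berndt's transformation formulas \cite{berndt73}, and in the work
of Shintani \cite{shintani} as generating functions for the lattice points in
a cone spanned by $1$ and a unit. Their coefficients are generalized Dedekind
sums. Indeed, from the expansion $z e^{t z} / (e^z - 1) = \sum_{k \geqslant 0}
B_k (t) z^k / k!$, we find that \eqref{eq:eval} reads
\begin{equation}
  \psi_{2 m} (\tau) = \frac{(2 \pi i)^{2 m}}{1 - \varepsilon^{2 m - 1}}
  \sum_{k = 0}^{2 m + 1} D_k \varepsilon^{k - 1}, \qquad D_k = \sum_{(u, v)
  \in P} \chi (v) \frac{B_{2 m + 1 - k} (\frac{u}{N}) B_k (\frac{v}{N})}{(2 m
  + 1 - k) ! \, k!} . \label{eq:bern}
\end{equation}
Up to normalization and the choice of the unit, this is the formula that
Charollois and Greenberg \cite[Section 3]{cg} deduce from the theory of Berndt
and Arakawa. We claim no novelty for the formula, but only for the short route
to it through \eqref{eq:res}.

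For the cotangent series $\sum_{n \geqslant 1} \cot (\pi n \tau) / n^{2 m +
1}$, a different direct proof of the analogue of \eqref{eq:bern} has been
given by Furusawa and Narahara \cite{fn}. They evaluate a truncated double sum
in two ways and estimate the errors caused by the truncation.

\begin{example}
  Interchanging $u$ and $v$ shows that $D_{2 m + 1 - k} = - D_k$. Since
  $\varepsilon + 1 / \varepsilon = 2 X$, the case $m = 1$ of \eqref{eq:bern}
  becomes
  \[ \psi_2 (\sqrt{r}) = - 4 \pi^2 \left( (2 X + 1) D_0 + D_1 \right) . \]
  For $r = 10$, take $X = - 19$, $Y = 3$ and $N = 12$. The contributing pairs
  are $(7, 1)$, $(9, 3)$, $(11, 5)$ and their transposes. They give $D_0 = - 1
  / 576$ and $D_1 = 11 / 576$, and so $\psi_2 (\sqrt{10}) = - \pi^2 / 3$.
\end{example}

\section{Conclusion}

The rationality of $\psi_{2 m} (\sqrt{r}) / \pi^{2 m}$ follows from a solution
of Pell's equation, the telescoping sum \eqref{eq:tel} and one contour
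integral. The series is needed only at the point at which it is to be
evaluated. For this reason there is no transformation law to establish, to
carry over to the real line, or to iterate.

\begin{thebibliography}{99}

\bibitem{arakawa} T.~Arakawa, \emph{Generalized eta-functions and certain ray
class invariants of real quadratic fields}, Math. Ann. \textbf{260} (1982),
475--494.

\bibitem{berndt73} B.~C. Berndt, \emph{Generalized Dedekind eta-functions and
generalized Dedekind sums}, Trans. Amer. Math. Soc. \textbf{178} (1973),
495--508.

\bibitem{berndt76} B.~C. Berndt, \emph{Dedekind sums and a paper of G.~H.
Hardy}, J. London Math. Soc. (2) \textbf{13} (1976), 129--137.

\bibitem{bs} B.~C. Berndt and A.~Straub, \emph{On a secant Dirichlet series
and Eichler integrals of Eisenstein series}, Math. Z. \textbf{284} (2016),
827--852. Numbering as in arXiv:1406.2273.

\bibitem{cg} P.~Charollois and M.~Greenberg, \emph{Rationality of secant zeta
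values}, Ann. Math. Qu\'e. \textbf{38} (2014), 1--6; arXiv:1411.0952.

\bibitem{fn} M.~Furusawa and T.~Narahara, \emph{On a certain identity for the
cotangent finite Dirichlet series and its application to the Berndt--Arakawa
formula}, arXiv:2412.05627.

\bibitem{lrr} M.~Lal\'{\i}n, F.~Rodrigue and M.~Rogers, \emph{Secant zeta
functions}, J. Math. Anal. Appl. \textbf{409} (2014), 197--204;
arXiv:1304.3922.

\bibitem{lenstra} H.~W. Lenstra, Jr., \emph{Solving the Pell equation},
Notices Amer. Math. Soc. \textbf{49} (2002), 182--192.

\bibitem{rademacher} H.~Rademacher, \emph{On the transformation of $\log \eta
(\tau)$}, J. Indian Math. Soc. (N.S.) \textbf{19} (1955), 25--30.

\bibitem{shintani} T.~Shintani, \emph{On evaluation of zeta functions of
totally real algebraic number fields at non-positive integers}, J. Fac. Sci.
Univ. Tokyo Sect. IA Math. \textbf{23} (1976), 393--417.

\bibitem{siegel} C.~L. Siegel, \emph{A simple proof of $\eta (- 1 / \tau) =
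\eta (\tau) \sqrt{\tau / i}$}, Mathematika \textbf{1} (1954), 4.

\bibitem{straub} A.~Straub, \emph{Special values of trigonometric Dirichlet
series and Eichler integrals}, Ramanujan J. \textbf{41} (2016), 269--285;
arXiv:1407.5119.

\end{thebibliography}

\end{document}
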